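\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Ts}{T_{\mathrm{sep}}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf Sharp Limits on the Efficiency of Platform Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shared control makes a platform trial smaller than separate two-arm trials, but it also makes errors occur together. We determine how much of the saving remains when this clustering is not allowed. Suppose that the errors on any $m$ of the $k$ interventions must be stochastically no larger than those of independent trials. We give a finite-sample lower bound on the expected size of every such design, however adaptive. We then construct a design that attains the bound as the error rates tend to zero, uniformly in $k$, $m$, and the unknown effects, for outcome models that include censored event times. For equally effective interventions and normal outcomes, the optimal platform needs the fraction $(\sqrt k+\sqrt m)^2/(4k)$ of the participants needed by separate trials, and the square-root allocation rule becomes $\sqrt{km}:1$. When $m=k$, sharing controls among equally effective interventions saves nothing, whatever the outcome model. Cross-arm comparisons behave differently: for normal outcomes, a platform reproduces any cross-arm inference from separate trials with one quarter of the participants, and this factor is exact. We also obtain an asymptotically optimal test of noninferiority to the best of many interventions.
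\end{abstract}

\section{Introduction}

This work is motivated by a disagreement between sponsors and regulators. \citet{Nguyen2023} describe a proposed phase III trial in which three sponsors were to share one control arm. The sponsors asked that the results be treated as if they came from three stand-alone trials. The European Medicines Agency requested error control across the arms, because the three decisions would not be independent.

Each side can point to an established fact. Sharing controls saves participants. In particular, \citet{Huang2023} proved that a platform trial can compare the relative risks of two interventions at least as precisely as separate trials while enrolling fewer people. But an unlucky control group flatters every intervention at once, so several false approvals become more likely \citep{Proschan1995,Howard2018,Bai2020,Collignon2020}. In the example of \citet{Nguyen2023}, the chance of three false positives rises from about $0.0001$ to $0.003$.

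\citet{Huang2023} close by noting this drawback. They suggest that a larger control arm could reduce it and still leave the platform smaller than separate trials. Stricter critical values have also been proposed \citep{Howard2018}. These works evaluate particular designs. They leave open whether \emph{any} design can keep the saving and give the joint error guarantee of separate trials, and how small such a design can be.

We answer these questions with the following results.
\begin{enumerate}[label=\textbf{\arabic*)}]
\item In Section~\ref{sec:main}, we find the smallest expected size of a trial whose errors on any $m$ arms are dominated by independent errors. It is the value of a convex program. The lower bound holds in finite samples. The matching design is first-order optimal uniformly in the number of arms, and its error guarantee holds exactly under arbitrary drift between enrollment windows.
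\item In Section~\ref{sec:savings}, we show that full protection leaves no economy of scale, and no saving at all when the interventions are equally effective. We bound the inflation of multiple false approvals that any given saving must cause, and we solve the program for normal outcomes.
\item In Section~\ref{sec:cross}, we show that the gain for cross-arm comparisons carries no such cost and is exactly fourfold for normal outcomes. We also find the optimal sample size for testing noninferiority to the best comparator, a problem posed for platform trials by \citet{Huang2023}.
\end{enumerate}

Our methods come from sequential design. The lower bound uses the change of measure of \citet{Wald1945} and \citet{Chernoff1959}; see \citet{Garivier2016} and \citet{Degenne2026} for modern treatments. The closest earlier result is that of \citet{Russac2021}, who find the optimal rate for identifying all arms better than a control in a one-parameter exponential family. Their program is essentially our case $m=1$, and they hold $k$ fixed. \citet{Song2019} treat error rates that count several mistakes, for independent data streams without a shared control. Estimating first and confirming afterwards is an idea of \citet{Kiefer1963}; see also \citet{Karnin2016}. To our knowledge, the optimality theory for $m>1$, its uniformity in $k$, and the resulting limits on savings are new.

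Section~\ref{sec:prelim} sets out the framework, Section~\ref{sec:numerical} gives numerical values, and Section~\ref{sec:conclusion} discusses limitations. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Data structure and assumptions}

The interventions are labeled $a\in[k]=\{1,\dots,k\}$, and the control is arm $0$. The record of a participant on arm $a$ has law $P_{u_a}$. The parameter lies in a compact metric space $U$, and the control parameter lies in a compact subset $U_0$. The densities $p_u$ are positive and continuous in $u$. Write $d(u,v)=E_u\log(p_u/p_v)$, and write $\kl(p,q)$ for this divergence between Bernoulli laws.

Two disjoint closed sets $H_0,H_1\subset U_0\times U$ define the question of interest. Arm $a$ has \emph{status} $0$ (ineffective) if $(u_0,u_a)\in H_0$, and status $1$ (effective) if $(u_0,u_a)\in H_1$. Otherwise it lies in an indifference zone and has no status. A configuration $\bu=(u_0,\dots,u_k)$ is \emph{clear} if every intervention has a status. We assume the following throughout.
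\begin{enumerate}[label=\textbf{C\arabic*)},ref=C\arabic*,leftmargin=3em]
\item\label{C1} \emph{Identifiability:} $d$ is finite and continuous, and $d(u,v)>0$ for $u\ne v$.
\item\label{C2} \emph{Uniform law of large numbers:} for every $\eta>0$ and independent records $Y_i$,
\[
\sup_{u\in U}P_u\Big\{\sup_{v\in U}\Big|\frac1n\sum_{i=1}^n\log\frac{p_u}{p_v}(Y_i)-d(u,v)\Big|>\eta\Big\}\longrightarrow0 .
\]
\item\label{C3} \emph{Regular margins:} for $j=0,1$, the function $I_j(u,y)=\min\{d(u,v):(y,v)\in H_j\}$ is finite and continuous on $U\times U_0$.
\end{enumerate}

Conditions \ref{C1} and \ref{C2} hold for one-parameter exponential families with means in a compact interval, by Chebyshev's inequality. With a finite net, the same inequality covers any identifiable family whose log-densities are bounded and form a compact set in the supremum norm. Condition \ref{C3} holds when the sections $\{v:(y,v)\in H_j\}$ are nonempty and vary continuously with $y$.

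For example, let a record consist of a discrete covariate with a given law and a right-censored event time on a finite grid. Let $u$ list the covariate-specific event and censoring hazards, each in a compact subinterval of $(0,1)$, and let $r(u)$ be the cumulative incidence at a fixed time. For $\gamma_1<\gamma_0$, take $H_0=\{r(v)\ge\gamma_0r(y)\}$ and $H_1=\{r(v)\le\gamma_1r(y)\}$. The function $r$ has no local extrema other than its global ones. Hence \ref{C3} holds if the thresholds $\gamma_jr(y)$, $y\in U_0$, are interior to its range. This is a discrete-time version of the relative risk setting of \citet{Huang2023}.

\subsection{Designs}

A design enrolls participants in successive windows. At the start of a window, it chooses how many to assign to each arm, using all earlier records and any auxiliary randomness. The new records are independent. The design stops with probability one and issues decisions $D_a\in\{0,1\}$, where $1$ means approval. Let $N_a$ be the total enrollment on arm $a$, and let $N=\sum_{a=0}^kN_a$.

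A window may contain a single participant. The class therefore includes response-adaptive randomization, interim analyses, staggered entry, dropping of arms, and the use of non-concurrent controls. It also includes separate trials, in which each control participant is used for only one intervention. Assignments may not depend on a participant's own covariates.

A \emph{scenario} is a fixed sequence of configurations, one for each window. An arm has status $j$ in a scenario if it has that status in every window; the laws may otherwise drift arbitrarily. We write $E_{\bu}$ for expectation in the stationary scenario that repeats $\bu$.

\subsection{Error guarantees}

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. In a given scenario, let $\varepsilon_a$ equal $\alpha$ if arm $a$ has status $0$, $\beta$ if it has status $1$, and zero otherwise. Let $\cE$ be the set of arms that have a status and receive the opposite decision. Let $B$ be a random set containing each $a$ independently with probability $\varepsilon_a$. Thus $B$ is the error set of separate trials with level $\alpha$ and power $1-\beta$.

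We call a design \emph{$m$-safe}, for $1\le m\le k$, if in every scenario
\[
Ef(\cE\cap S)\le Ef(B\cap S)
\]
for every $S\subset[k]$ with $|S|\le m$ and every nondecreasing set function $f$. In particular,
\begin{equation}\label{eq:product}
P(S\subset\cE)\le\prod_{a\in S}\varepsilon_a\qquad\text{whenever }|S|\le m .
\end{equation}
A $1$-safe design has the usual level and power for each comparison. A $k$-safe design has expected loss no greater than that of $B$ for every loss that increases with the set of errors. This is the guarantee that would justify the sponsors' request. It involves no multiplicity adjustment, since unadjusted separate trials are $k$-safe.

\section{The minimal sample size}\label{sec:main}

\subsection{Lower bound}

Let $\bu$ be clear, with statuses $j_a$. Put $\ell_a=\kl(1-\beta,\alpha)$ if $j_a=1$, and $\ell_a=\kl(1-\alpha,\beta)$ if $j_a=0$. Put $J_a(y)=I_{1-j_a}(u_a,y)$. This is the smallest divergence needed to reverse the status of arm $a$ when the control parameter is $y$. Define $T_m(\bu)$ as the minimum of $n_0+\dots+n_k$ over real $n_a\ge0$ such that
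\begin{equation}\label{eq:program}
n_0\,d(u_0,y)+\sum_{a\in S}n_aJ_a(y)\ \ge\ \sum_{a\in S}\ell_a
\qquad\text{for all }y\in U_0,\ S\subset[k],\ |S|\le m .
\end{equation}
The corresponding quantity for separate trials is $\Ts(\bu)=\sum_aT_1(u_0,u_a)$. Adding the two-arm allocations shows that $T_m\le\Ts$.

\begin{theorem}\label{thm:lower}
Every design that satisfies \eqref{eq:product} in stationary scenarios, and hence every $m$-safe design, has $E_{\bu}N\ge T_m(\bu)$ at every clear $\bu$.
\end{theorem}

The form of \eqref{eq:program} explains the results below. The evidence required on the right adds over the arms in $S$. The control term on the left appears only once, because a single misleading control group affects all of these arms.

\subsection{A design that attains the bound}

\begin{theorem}\label{thm:upper}
For every $\delta>0$ there is an $\varepsilon^*>0$, depending only on $\delta$, the outcome model, and $(H_0,H_1)$, with the following property. For all $\alpha,\beta\le\varepsilon^*$ and all $1\le m\le k$, there is an $m$-safe design such that
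\[
E_{\bu}N\le(1+\delta)\,T_m(\bu)\qquad\text{for every clear }\bu .
\]
\end{theorem}

No relation among $k$, $m$, $\alpha$, and $\beta$ is required, and the design does not know $\bu$. The case $k=1$ shows that $\Ts$ is, to first order, the optimal size of separate trials.

The design uses a crude two-arm sequential trial $\Sep(\alpha',\beta')$ with error probabilities at most $\alpha'$ and $\beta'$, constructed in Lemma~\ref{lem:sep}. It has a small tuning constant $\eta>0$. Choose $\rho>0$ so that $d$, $I_0$, and $I_1$ change by at most $\eta$ when their first argument moves by at most $\rho$. Choose an integer $n_\eta$ so that, for all $n\ge n_\eta$, the probability in \ref{C2} is at most $\eta$ and the maximum likelihood estimate is within $\rho$ of the truth with probability at least $1-\eta$. Put $L_1=\log(2/\alpha)$ and $L_0=\log(2/\beta)$.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=4.3em]
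\item \emph{Pilot.} Enroll $n_\eta$ participants on each arm and compute maximum likelihood estimates $\hat u_a$, with $\hat u_0\in U_0$. For each $a\in[k]$, run $\Sep(\alpha^\eta,\beta^\eta)$ with its own controls to obtain a provisional status $\hat\jmath_a$. Let $\cA$ be the set of $a$ for which $(\hat u_0,\hat u_a)$ is within $\rho$, in each coordinate, of a point of $H_{\hat\jmath_a}$.

\item \emph{Shared window.} Put
\[
\hat d(y)=\{d(\hat u_0,y)-4\eta\}_+,\qquad
\hat J_a(y)=\{I_{1-\hat\jmath_a}(\hat u_a,y)-4\eta\}_+ .
\]
In one window, enroll $n_a\ge n_\eta$ new participants on each arm $a\in\cA\cup\{0\}$, using the smallest total for which
\begin{equation}\label{eq:plugin}
n_0\hat d(y)+\sum_{a\in S}n_a\hat J_a(y)\ge\sum_{a\in S}L_{\hat\jmath_a}
\quad\text{for all }y\in U_0,\ S\subset\cA,\ |S|\le m .
\end{equation}
Call arm $a$ \emph{confirmed} if its new records satisfy
\[
\sum_{i=1}^{n_a}\log\frac{p_{\hat u_a}}{p_v}(Y_{ai})\ge n_a\{d(\hat u_a,v)-4\eta\}\quad\text{for all }v\in U .
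\]
If the control is confirmed, set $D_a=\hat\jmath_a$ for every confirmed $a\in\cA$.

\item \emph{Remaining arms.} Decide each undecided arm by $\Sep(\alpha/2,\beta/2)$, with its own new controls.
\end{enumerate}

Nearly all of the expected enrollment occurs in Step 2. As in \citet{Wasserman2020}, the numerator of the likelihood ratio is fitted on earlier data, so Markov's inequality bounds the chance of a wrong confirmation. A thinning argument then turns these bounds into stochastic domination without a union bound over sets $S$. This is why the result is uniform in $k$.

\section{Savings from sharing controls}\label{sec:savings}

\subsection{General outcomes}

\begin{theorem}\label{thm:nosaving}
\begin{enumerate}[label=\roman*)]
\item Let $\bu$ be clear, and let $\bu^{(r)}$ be the configuration with $r$ copies of each intervention in $\bu$. Then $T_{rk}(\bu^{(r)})=r\,T_k(\bu)$. In particular, $T_k(\bu)=\Ts(\bu)$ if $u_1=\dots=u_k$.
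\item Let $u_1=\dots=u_k$ be effective, and put $\ell=\kl(1-\beta,\alpha)$. Consider any design that approves each arm with probability at least $1-\beta$ under $\bu$. Let $V$ be its number of approvals, and define
\[
\Gamma=\sup_{\bv}\ \max_{0\le i\le k}\ \frac{P_{\bv}(V\ge i)}{P\{\mathrm{Binomial}(k,\alpha)\ge i\}},
\]
where $\bv$ ranges over configurations in which every arm is ineffective. Then
\[
E_{\bu}N\ \ge\ \Big(1-\frac{\log\Gamma}{k\ell}\Big)\Ts(\bu).
\]
\end{enumerate}
\end{theorem}

By part i), adding more arms of the same kinds to a fully safe platform does not lower the cost per arm. Any saving must come from differences between the arms.

Part ii) does not use our definition of safety. It concerns the probability of at least $i$ false approvals, which is the quantity tabulated by \citet{Nguyen2023}. A design that saves a fraction $s$ of $\Ts$ must inflate one of these probabilities by a factor of at least $e^{sk\ell}$. No allocation ratio, critical value, or adaptation avoids this.

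\subsection{Normal outcomes}

Let $P_u=N(u,1)$, $H_0=\{(y,v):v\le y\}$, and $H_1=\{(y,v):v\ge y+\Delta\}$ with $\Delta>0$. The \emph{gap} of arm $a$ is $g_a=u_a-u_0$ if it is effective, and $g_a=\Delta-(u_a-u_0)$ if it is ineffective. We take $U_0$ to be an interval containing $u_0\pm\max_ag_a$, and $U$ to be an interval containing $U_0$ and $U_0+\Delta$. Then $\Ts=\sum_a8\ell_a/g_a^2$.

\begin{theorem}\label{thm:normal}
\begin{enumerate}[label=\roman*)]
\item If $\bu$ is clear and $u_1=\dots=u_k$, then
\[
\frac{T_m}{\Ts}=\frac{(\sqrt k+\sqrt m)^2}{4k},
\]
and the optimal control group is $\sqrt{km}$ times as large as each active arm.
\item Suppose that every effect $u_a-u_0$ is $0$ or $\Delta$, and put $A_j=2\Delta^{-2}\sum_{a:j_a=j}\ell_a$. Then
\[
T_k=\min_{x>\max(A_0,A_1)}\Big\{x+\frac{A_0x}{x-A_0}+\frac{A_1x}{x-A_1}\Big\}\ \ge\ \frac{3+2\sqrt2}{8}\,\Ts ,
\]
with equality when $A_0=A_1$.
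\item If all arms are effective and $\max_ag_a\le R\min_ag_a$, then $T_k\ge\frac1{16}\big(1+\sqrt{1+8/R}\big)^2\,\Ts$.
\end{enumerate}
\end{theorem}

Part i) runs from the square-root rule of \citet{Dunnett1955} at $m=1$ to the allocation of separate trials at $m=k$. Part ii) says that, at the usual planning values, a fully safe platform saves at most about $27\%$, however many arms it has. Part iii) shows that the absence of savings is stable under small differences in effect.

When the effects are $0$ or $\Delta$, the benchmark $\Ts$ does not rely on small error rates. It is exactly the expected size of $k$ separate sequential probability ratio tests under continuous monitoring \citep{Dvoretzky1953}. So, apart from overshoot, separate trials are an optimal $k$-safe design at every $\alpha$ and $\beta$ when all effects equal $\Delta$.

A similar statement holds for separate trials of fixed size, provided that the platform must deliver $p$-values as strong as theirs.

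\begin{theorem}\label{thm:pvalues}
Suppose that a design reports $p$-values $\pi_1,\dots,\pi_k$ with $P(\pi_a\le x_a\text{ for all }a)\le\prod_ax_a$ for all $x\in[0,1]^k$ whenever all effects are zero. Suppose also that, at a configuration $\bu$ with all effects equal to $\Delta$, each $\pi_a$ is stochastically no larger than the $p$-value of a one-sided $z$-test with $n/2$ participants per arm. Then $E_{\bu}N\ge kn$.
\end{theorem}

If only false approvals are of concern, a simple design comes close to Theorem~\ref{thm:normal}~i) at a conventional level. Put $L=\log(1/\alpha)$ and $\kappa=\sqrt m/(\sqrt k+\sqrt m)$. Enroll $n_0=\lceil2Lm/(\kappa\Delta^2)\rceil$ controls, with mean outcome $\bar Y_0$. Approve arm $a$ at the first $t$ for which
\begin{equation}\label{eq:boundary}
\sum_{i=1}^t(Y_{ai}-\bar Y_0)\ \ge\ \frac L\Delta+\frac{(1+\kappa)\Delta}{2}\,t ,
\end{equation}
and drop the arm if this has not occurred by $t=9L/(\beta\Delta^2)$.

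\begin{theorem}\label{thm:simple}
In every stationary scenario, this design approves all arms in a set $S$ of at most $m$ ineffective arms with probability at most $\alpha^{|S|}$. Now fix $\alpha$ and $\beta$, let all effects equal $\Delta$, and let $k\to\infty$ and $\Delta\to0$. Uniformly in $m$, each arm is eventually approved with probability at least $1-\beta$, and
\[
E_{\bu}N\le\{1+o(1)\}\,\frac{\log(1/\alpha)}{\kl(1-\beta,\alpha)}\,T_m(\bu).
\]
\end{theorem}

When all arms are effective, the proof of Theorem~\ref{thm:lower} uses only these two error guarantees, so $T_m$ remains a lower bound. The ratio in the last display tends to one as $\beta\to0$ with $\alpha$ fixed.

\section{Cross-arm comparisons and noninferiority}\label{sec:cross}

We now turn to comparisons between interventions. For the next theorem, outcomes are normal with unit variance, means are unrestricted, and there is no drift. In a \emph{program of separate trials}, trial $a$ has control mean $b_a$ and active mean $b_a+\theta_a$, and the baselines $b_a$ are unknown and unrelated. The trials may be coordinated adaptively. The output may be any test, estimate, interval, or ranking.

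\begin{theorem}\label{thm:four}
\begin{enumerate}[label=\roman*)]
\item For every program of separate trials, there is a platform design whose output at active means $(u_a)$ has the same law as that of the program at $\theta_a=u_a$, $b_a=-u_a/2$. Its expected size is at most one quarter of that of the program, plus $k$.
\item For every platform design, there is a program of separate trials whose output at any $(\theta,b)$ has the same law as that of the platform at $\bu=(0,\theta_1,\dots,\theta_k)$. Its expected size is at most four times that of the platform.
\end{enumerate}
\end{theorem}

Consider any guarantee that depends only on the differences $\theta_a-\theta_{a'}$ and holds for all values of the other parameters. Theorem~\ref{thm:four} transfers it in both directions. The gain found by \citet{Huang2023} therefore reaches, and cannot exceed, a factor of four in sample size when all arms can be randomized together. This factor is elementary for the variance of a fixed-sample contrast. The theorem extends it to all adaptive designs and preserves the whole law of the output, so the gain causes no extra clustering of errors.

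Finally, we return to the general model and test whether a candidate is noninferior to the best of $k$ comparators. Let the candidate take the role of arm $0$. Let $H_0$ say that the comparator beats the candidate by at least the margin, and let $H_1$ say that the comparator is no better than the candidate. A margin on the ratio of relative risks has this form under concurrent randomization. We omit the additional efficacy threshold used by \citet{Huang2023}. Call a test \emph{valid} if it declares noninferiority with probability at most $\alpha$ when some comparator has status $0$, and with probability at least $1-\beta$ when all have status $1$.

\begin{theorem}\label{thm:ni}
Every valid test has $E_{\bu}N\ge T_1(\bu)$ whenever all comparators have status $1$. For every $\delta>0$, all sufficiently small $\alpha$ and $\beta$, and all $k$, some valid test has $E_{\bu}N\le(1+\delta)T_1(\bu)$ at every such $\bu$. How small $\alpha$ and $\beta$ must be does not depend on $k$.
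\end{theorem}

For tied normal arms and margin $\Delta$, this size is $2(1+\sqrt k)^2\kl(1-\beta,\alpha)/\Delta^2$, which is linear in $k$. A fixed-sample intersection test with equal allocation needs order $k\log k/\Delta^2$ participants, because its margin must exceed the largest of $k$ estimation errors. Sequential sampling is known to remove such logarithms for independent streams \citep{Malloy2014}. Theorem~\ref{thm:ni} gives the optimal constant when the comparisons share an arm.

\section{Numerical illustration}\label{sec:numerical}

Table~\ref{tab:ratio} evaluates Theorem~\ref{thm:normal}~i). Protection against a few simultaneous errors is affordable in a large platform: with ten arms, a $2$-safe design still saves $48\%$. With two arms, the same protection removes the whole saving.

\begin{table}[ht]
\centering
\begin{tabular}{rccccc}
\toprule
$k$ & $m=1$ & $m=2$ & $m=3$ & $m=5$ & $m=10$\\
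\midrule
2 & 0.73 & 1 & & & \\
3 & 0.62 & 0.82 & 1 & & \\
5 & 0.52 & 0.67 & 0.79 & 1 & \\
10 & 0.43 & 0.52 & 0.60 & 0.73 & 1\\
\bottomrule
\end{tabular}
\caption{The ratio $T_m/\Ts$ for $k$ equally effective arms with normal outcomes.}
\label{tab:ratio}
\end{table}

For $\alpha=0.025$ and $\beta=0.1$, we have $\ell\approx3.00$. By Theorem~\ref{thm:nosaving}~ii), a platform with three equally effective interventions that saves one third of $\Ts$ must inflate some probability of at least $i$ false approvals about twentyfold or more. This holds for every outcome model. At the same error rates, the ratio in Theorem~\ref{thm:simple} is $1.23$.

\section{Conclusion}\label{sec:conclusion}

Platform trials offer two different gains. The gain in comparing interventions with one another has no cost in the distribution of errors. The gain in comparing similar interventions with a control is obtained by letting errors cluster, and $T_m$ measures how much of it survives each degree of protection. Clustering may well be worth accepting. Our results allow investigators and regulators to make that choice knowing its cost.

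The lower bounds hold at all error rates and for all entry schedules. The upper bounds are narrower. Theorem~\ref{thm:upper} is a first-order result for small error rates. It assumes that the arms are available together and that outcomes are observed before the next window. Its design is safe under drift, but we prove that its size is optimal only in stationary scenarios. We have not determined the optimum for a prescribed staggered schedule, or the exact optimum at conventional error rates when $m<k$.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that $E_{\bu}N<\infty$. By Wald's identity, the Kullback--Leibler divergence between the laws of the completed trial under $\bu$ and $\bv$ is $\sum_aE_{\bu}N_a\,d(u_a,v_a)$. The Donsker--Varadhan inequality then gives
\begin{equation}\label{eq:dv}
\sum_{a=0}^kE_{\bu}N_a\,d(u_a,v_a)\ \ge\ E_{\bu}G-\log E_{\bv}e^{G}
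\end{equation}
for any statistic $G$ for which the right side is defined.

Fix $y\in U_0$ and $S$ with $|S|\le m$. Let $v_0=y$, let $v_a$ attain $J_a(y)$ for $a\in S$, and let $v_a=u_a$ for the other arms. Each arm in $S$ has opposite statuses under $\bu$ and $\bv$. Put $Z_a=1(D_a=j_a)$. Let $(p_a,q_a)$ be $(1-\beta,\alpha)$ if $j_a=1$, and $(1-\alpha,\beta)$ otherwise. By \eqref{eq:product},
\[
E_{\bu}Z_a\ge p_a,\qquad E_{\bv}\prod_{a\in S'}Z_a\le\prod_{a\in S'}q_a\quad\text{for all }S'\subset S .
\]
Take $G=\sum_{a\in S}\lambda_aZ_a$, where $e^{\lambda_a}=p_a(1-q_a)/\{q_a(1-p_a)\}>1$. The expansion of the following product has nonnegative coefficients, so
\[
E_{\bv}e^G=E_{\bv}\prod_{a\in S}\{1+(e^{\lambda_a}-1)Z_a\}
\le\prod_{a\in S}\{1+(e^{\lambda_a}-1)q_a\}=\prod_{a\in S}\frac{1-q_a}{1-p_a}.
\]
The right side of \eqref{eq:dv} is therefore at least
\[
\sum_{a\in S}\Big\{\lambda_ap_a-\log\frac{1-q_a}{1-p_a}\Big\}=\sum_{a\in S}\kl(p_a,q_a)=\sum_{a\in S}\ell_a .
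\]
Thus $n_a=E_{\bu}N_a$ satisfies \eqref{eq:program}. \qed

\subsection{Preliminaries for the proof of Theorem~\ref{thm:upper}}

Outside the event in \ref{C2}, a maximum likelihood estimate satisfies $d(u,\hat u)\le\eta$. By \ref{C1} and compactness, it is therefore consistent uniformly in $u$. This justifies the choice of $n_\eta$.

\begin{lemma}\label{lem:sep}
There is a constant $C$ such that, for all $\alpha',\beta'\in(0,1/2]$, some two-arm design $\Sep(\alpha',\beta')$ uses a bounded number of windows and has the following properties in every scenario. Under status $0$, it errs with probability at most $\alpha'$ and has expected size at most $C\log(1/\beta')$. Under status $1$, it errs with probability at most $\beta'$ and has expected size at most $C\log(1/\alpha')$.
\end{lemma}

\begin{proof}
The sets $H_0$ and $H_1$ are a positive distance apart. By uniform consistency, some test based on a fixed number of participants identifies the status with probability at least $3/4$ throughout $H_0\cup H_1$. By Hoeffding's inequality, the majority vote of $8r+1$ independent copies errs with probability at most $e^{-r}$.

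In round $i=1,2,\dots$, hold such a vote in a new window, with $r=2^i$. Let $i_1$ be the first $i$ with $e^{-2^i}\le\alpha'/2$, and let $i_0$ be the first with $e^{-2^i}\le\beta'/2$. Stop with decision $j$ if the vote is $j$ and $i\ge i_j$. The design stops by round $\max(i_0,i_1)$.

Under status $0$, the error probability is at most $\sum_{i\ge i_1}e^{-2^i}\le\alpha'$. Under status $1$, round $i+1$ with $i\ge i_1$ is reached only if vote $i$ was wrong. The expected size is then at most a constant times
\[
\sum_{i\le i_1}2^i+\sum_{i\ge1}2^{i+1}e^{-2^i},
\]
and $2^{i_1}\le2\log(2/\alpha')\le4\log(1/\alpha')$. The other two claims are symmetric.
\end{proof}

The next lemma uses independent thinning, a device familiar from the comparison of random fields with product measures \citep{Liggett1997}.

\begin{lemma}\label{lem:thin}
Let $A$ and $B'$ be random subsets of a finite set $W$ that contain each $a$ independently, with probabilities $q_a$ and $e_a>0$ respectively. Let $F$ equal $A$ on an independent event of probability $q_0$, and let it be empty otherwise. Suppose that
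\[
q_0\prod_{a\in W'}q_a\le\prod_{a\in W'}e_a\qquad\text{for all }W'\subset W .
\]
Then $Ef(F)\le Ef(B')$ for every nondecreasing $f$.
\end{lemma}

\begin{proof}
Subtract a constant so that $f(\emptyset)=0$, and hence $f\ge0$. Let $K$ be independent of $A$ and contain each $a$ independently with probability $\min(1,e_a/q_a)$. Taking $W'=\{a:q_a>e_a\}$ shows that $P(K=W)\ge q_0$. The set $A\cap K$ contains each $a$ independently with probability at most $e_a$. Hence
\[
Ef(B')\ge Ef(A\cap K)\ge P(K=W)\,Ef(A)\ge q_0Ef(A)=Ef(F).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\emph{Feasibility.} Let $c$ be the minimum of $d(w_0,y)+I_{1-j}(w,y)$ over $j\in\{0,1\}$, $(w_0,w)\in H_j$, and $y\in U_0$. The minimum is attained by compactness. It is positive, since a zero would put $(w_0,w)$ in both $H_0$ and $H_1$. Take $\eta\le\min(c/20,1/25)$. For $a\in\cA$ and every $y$, the choice of $\rho$ gives
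\begin{equation}\label{eq:repair}
\hat d(y)+\hat J_a(y)\ge c-10\eta\ge c/2 .
\end{equation}
Hence \eqref{eq:plugin} can always be satisfied.

\medskip
\emph{Safety.} Fix a scenario and a set $S$ with $|S|\le m$, and condition on Step 1. Let $\bv$ be the configuration in the shared window. The confirmation events are independent; call their probabilities $q_a$. The likelihood ratio $\prod_i(p_{\hat u_a}/p_{v_a})(Y_{ai})$ has mean one, so Markov's inequality gives
\[
q_a\le\exp\big[-n_a\{d(\hat u_a,v_a)-4\eta\}_+\big].
\]
In particular, $q_0\le e^{-n_0\hat d(v_0)}$.

Let $W$ be the set of $a\in S\cap\cA$ whose true status is $1-\hat\jmath_a$. For $a\in W$ we have $(v_0,v_a)\in H_{1-\hat\jmath_a}$, so $q_a\le e^{-n_a\hat J_a(v_0)}$. Also $\exp(-L_{\hat\jmath_a})=\varepsilon_a/2$. Applying \eqref{eq:plugin} with $y=v_0$ gives
\[
q_0\prod_{a\in W'}q_a\le\prod_{a\in W'}\frac{\varepsilon_a}{2}\qquad\text{for all }W'\subset W .
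\]
The errors made on $S$ in Step 2 form the set $F$ of Lemma~\ref{lem:thin}, where $A$ is the set of confirmed arms in $W$.

Let $B'$ and $B''$ be independent of each other and of the trial, and let each contain the arms $a\in S$ independently with probabilities $\varepsilon_a/2$. Given Steps 1 and 2, the errors in Step 3 are independent and have probabilities at most $\varepsilon_a/2$. For nondecreasing $f$, therefore,
\[
Ef(\cE\cap S)\le Ef(F\cup B'')\le Ef(B'\cup B'')\le Ef(B\cap S).
\]
The middle inequality is Lemma~\ref{lem:thin}, applied conditionally on $B''$. The last holds because $1-(1-\varepsilon_a/2)^2\le\varepsilon_a$. So the design is $m$-safe.

\medskip
\emph{Expected size.} Fix a clear $\bu$ and put $\Lambda=\sum_aL_{j_a}$. Let $T'$ be the value of the program \eqref{eq:program} with $L_{j_a}$ in place of $\ell_a$, and let $(n_a^*)$ attain it. The constraint with $S=\{a\}$ and $y=u_0$ gives
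\begin{equation}\label{eq:single}
n_a^*J_a(u_0)\ge L_{j_a},\qquad\text{and hence}\qquad\Lambda\le T'\max d .
\end{equation}
Take $\alpha$ and $\beta$ so small that $\alpha^\eta L_1\le\eta$, $\beta^\eta L_0\le\eta$, and $\min(L_0,L_1)\ge2n_\eta/\eta$. Then $(k+1)n_\eta\le\eta\Lambda$. By Lemma~\ref{lem:sep}, Step 1 has expected size at most $(1+C)\eta\Lambda$.

Call $a\in[k]$ \emph{good} if $\hat\jmath_a=j_a$ and both $\hat u_0$ and $\hat u_a$ are within $\rho$ of the truth. Good arms belong to $\cA$. Our choice of $\alpha$ and $\beta$ gives $P(\hat\jmath_a\ne j_a)L_{1-j_a}\le\eta$. It follows that
\begin{equation}\label{eq:bad}
P(a\text{ is not good})\le3\eta,\qquad E\{L_{\hat\jmath_a}1(a\text{ is not good})\}\le3\eta L_{j_a}.
\end{equation}

To bound Step 2, we modify $(n_a^*)$ until it satisfies \eqref{eq:plugin}. Let $\omega(\eta)$ be the supremum of $|I_j(u,y)-I_j(u,y')|$ over $j$, $u$, and pairs with $d(y',y)\le\sqrt\eta$. By \ref{C1}, \ref{C3}, and compactness, $\omega(\eta)\to0$ as $\eta\to0$. For $a\in\cA$, put
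\[
\xi_a=\begin{cases}5\sqrt\eta\,L_{j_a}+\{\omega(\eta)+5\eta\}n_a^*&\text{if $a$ is good},\\ L_{\hat\jmath_a}&\text{otherwise.}\end{cases}
\]
We claim that, for all $y$ and all $S\subset\cA$ with $|S|\le m$,
\begin{equation}\label{eq:deficit}
n_0^*\hat d(y)+\sum_{a\in S}n_a^*\hat J_a(y)\ge\sum_{a\in S}(L_{\hat\jmath_a}-\xi_a).
\end{equation}
Arms that are not good contribute zero on the right, so we may assume that $S$ is a nonempty set of good arms. Then $\hat d(y)\ge d(u_0,y)-5\eta$ and $\hat J_a(y)\ge J_a(y)-5\eta$. There are two cases.
\begin{itemize}
\item If $d(u_0,y)\ge\sqrt\eta$, then $\hat d(y)\ge(1-5\sqrt\eta)d(u_0,y)$. Since $(n_a^*)$ is feasible for $T'$, the left side of \eqref{eq:deficit} is at least $\sum_{a\in S}\{(1-5\sqrt\eta)L_{j_a}-5\eta n_a^*\}$.
\item If $d(u_0,y)<\sqrt\eta$, then $\hat J_a(y)\ge J_a(u_0)-\omega(\eta)-5\eta$. By \eqref{eq:single}, the left side is at least $\sum_{a\in S}[L_{j_a}-\{\omega(\eta)+5\eta\}n_a^*]$.
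\end{itemize}
This proves \eqref{eq:deficit}.

For each $a\in\cA$, add $2\xi_a/c$ participants to arm $a$ and the same number to the control. By \eqref{eq:repair} and \eqref{eq:deficit}, the result satisfies \eqref{eq:plugin}. Rounding up to integers no smaller than $n_\eta$ adds at most $(k+1)n_\eta$. By \eqref{eq:bad}, the expected size of Step 2 is at most
\[
T'+\frac4c\big[5\sqrt\eta\,\Lambda+\{\omega(\eta)+5\eta\}T'+3\eta\Lambda\big]+\eta\Lambda .
\]

For Step 3, suppose that $a\in\cA\cup\{0\}$ and that $\hat u_a$ is within $\rho$ of $u_a$. By \ref{C2}, with conditional probability at least $1-\eta$ we have, for all $v$,
\[
\frac1{n_a}\sum_i\log\frac{p_{\hat u_a}}{p_v}(Y_{ai})\ge d(u_a,v)-d(u_a,\hat u_a)-2\eta\ge d(\hat u_a,v)-4\eta ,
\]
so that the arm is confirmed. Together with \eqref{eq:bad}, this shows that each intervention reaches Step 3 with probability at most $5\eta$. Step 3 thus has expected size at most $5C\eta\Lambda$.

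Summing the three steps and using \eqref{eq:single} gives
\[
E_{\bu}N\le\big[1+C'\{\sqrt\eta+\omega(\eta)\}\big]T',
\]
where $C'$ depends only on the model and the hypotheses. Finally, $T'\le T_m(\bu)\max_a(L_{j_a}/\ell_a)$. We have $\kl(1-\beta,\alpha)\ge(1-\beta)\log(1/\alpha)-\log2$, and likewise with $\alpha$ and $\beta$ exchanged. So this maximum is at most $1+o(1)$ as $\max(\alpha,\beta)\to0$. Choosing first $\eta$ and then $\varepsilon^*$ completes the proof. \qed

\subsection{Proofs for Section~\ref{sec:savings}}

\begin{proof}[Proof of Theorem~\ref{thm:nosaving}]
i) Given a feasible allocation for $\bu$, assign $n_a$ to each copy of arm $a$ and $rn_0$ to the control. Any set of copies splits into $r$ sets with at most one copy of each arm. Adding their constraints shows that the new allocation is feasible for $\bu^{(r)}$.

Conversely, given a feasible allocation for $\bu^{(r)}$, average it over the copies of each arm and divide the control size by $r$. The constraints for unions of complete groups of copies show that the result is feasible for $\bu$. The last assertion follows by replicating a single arm.

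ii) Fix $y$, and use the proof of Theorem~\ref{thm:lower} with $S=[k]$, so that $G=\lambda V$ for a common $\lambda>0$. Since $\Gamma\ge1$,
\[
E_{\bv}e^{\lambda V}=1+\sum_{i=1}^k\big(e^{\lambda i}-e^{\lambda(i-1)}\big)P_{\bv}(V\ge i)\le\Gamma\{1+(e^\lambda-1)\alpha\}^k .
\]
Hence \eqref{eq:dv} gives
\[
E_{\bu}N_0\,d(u_0,y)+E_{\bu}(N-N_0)\,J_1(y)\ge k\ell-\log\Gamma
\]
for every $y$. This is the constraint of the two-arm program with $k\ell-\log\Gamma$ in place of $\ell$. If this number is positive, homogeneity gives $E_{\bu}N\ge(k-\ell^{-1}\log\Gamma)T_1(u_0,u_1)$. Otherwise the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Write $y=u_0+x$. Then $d(u_0,y)=x^2/2$. Also $J_a(y)=(g_a-x)_+^2/2$ for an effective arm, and $J_a(y)=(g_a+x)_+^2/2$ for an ineffective arm. We use the identity
\[
\min_x\{n_0x^2+n(g-x)_+^2\}=\frac{g^2}{1/n_0+1/n},
\]
in which a minimizer lies in $[0,g]$.

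i) The program is convex and symmetric, so we may take $n_a=n$ for all $a\in[k]$. The constraint for $|S|=s$ becomes $s/n_0+1/n\le g^2/(2\ell)$, where $g$ and $\ell$ are the common values of $g_a$ and $\ell_a$. It is strongest at $s=m$. By the Cauchy--Schwarz inequality,
\[
(n_0+kn)\Big(\frac m{n_0}+\frac1n\Big)\ge(\sqrt m+\sqrt k)^2,
\]
with equality when $n_0=n\sqrt{km}$. Thus $T_m=2\ell(\sqrt k+\sqrt m)^2/g^2$. The case $k=m=1$ gives the formula for $\Ts$.

ii) Let $M_j$ be the total allocation to arms of status $j$. If there are such arms, their joint constraint is $1/n_0+1/M_j\le1/A_j$. This means that $n_0>A_j$ and $M_j\ge A_jn_0/(n_0-A_j)$.

These conditions are also sufficient when $M_j$ is divided equally. Sets within one group are covered by the calculation in part i). Consider a mixed set and $x\ge0$. Each ineffective arm has $n_aJ_a(y)\ge n_aJ_a(u_0)\ge\ell_a$, so the constraint follows from the one for the effective arms in the set. The case $x\le0$ is symmetric. This proves the formula for $T_k$.

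The map $A\mapsto Ax/(x-A)$ is convex on $[0,x)$. With $\bar A=(A_0+A_1)/2$, we obtain
\[
T_k\ge\min_{x>\bar A}\Big\{x+\frac{2\bar Ax}{x-\bar A}\Big\}=(3+2\sqrt2)\bar A ,
\]
with equality if $A_0=A_1$. It remains to note that $\Ts=8\bar A$.

iii) Rescale so that $1\le g_a\le R$, and put $\nu_a=n_a/(2\ell)$. The constraints at $x=0$ give $\nu_a\ge g_a^{-2}$. For $x>0$, the constraints give $\nu_0x^2\ge\sum_a\{1-\nu_a(g_a-x)_+^2\}_+$; values $x>\max_ag_a$ follow from $x=\max_ag_a$. Therefore
\[
\sum_{a=0}^k\nu_a\ge\sum_{a=1}^k\Big[\nu_a+x^{-2}\{1-\nu_a(g_a-x)_+^2\}_+\Big].
\]
If $g_a\le x$, the bracket is at least $g_a^{-2}+x^{-2}\ge2/(g_ax)$. If $g_a>x$, it is piecewise linear in $\nu_a$ and is smallest at $\nu_a=g_a^{-2}$ or at $\nu_a=(g_a-x)^{-2}$. Its values there are $2/(g_ax)$ and $(g_a-x)^{-2}$. For $0<x<R$, each bracket is thus at least
\[
\frac4{g_a^2}\,\min\Big\{\frac1{2x},\ \frac{R^2}{4(R-x)^2}\Big\}.
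\]
Let $s=(1+\sqrt{1+8/R})/4$, which solves $2s^2-s=1/R$, and take $x=1/(2s^2)$. Then $R-x=R/(2s)>0$, and both terms in the minimum equal $s^2$. Hence $T_k\ge s^2\Ts$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pvalues}]
Let $\bv$ give every arm, including the control, the mean $u_0+\Delta/2$. The left side of \eqref{eq:dv} is then $\Delta^2E_{\bu}N/8$. Put $\mu=\Delta\sqrt n/2$, $Z_a=\Phi^{-1}(1-\pi_a)$, and $G=\mu\sum_aZ_a$.

Under $\bu$, each $Z_a$ is stochastically at least $N(\mu,1)$, so $E_{\bu}G\ge k\mu^2$. Under $\bv$, the assumed product bound gives
\[
E_{\bv}e^G=\int_{(0,\infty)^k}P_{\bv}(e^{\mu Z_a}>t_a\text{ for all }a)\,dt\le e^{k\mu^2/2}.
\]
So $\Delta^2E_{\bu}N/8\ge k\mu^2/2=kn\Delta^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Write the boundary in \eqref{eq:boundary} as $h+bt$, and put $\zeta=\bar Y_0-u_0\sim N(0,1/n_0)$. Given $\zeta$, the arms are independent. An ineffective arm is approved with conditional probability at most $e^{-2h(b+\zeta)}$. This is the exponential martingale bound if $b+\zeta>0$, and it is trivial otherwise. For $s\le m$ ineffective arms, the probability that all are approved is therefore at most
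\[
\exp\Big(-2hbs+\frac{2h^2s^2}{n_0}\Big)\le\exp\{-(1+\kappa)Ls+\kappa Ls\}=\alpha^s .
\]

Now let the effects equal $\Delta$, and fix $\eta<1/8$. Since $n_0\Delta^2\ge2L\sqrt k$, we have $P(|\zeta|>\eta\Delta)\to0$ uniformly in $m$. On that event an arm enrolls at most $9L/(\beta\Delta^2)$ participants.

Off that event, the increments $Y_{ai}-\bar Y_0-b$ have conditional mean
\[
\mu\ge\Delta\{(1-\kappa)/2-\eta\}\ge\Delta/8 ,
\]
because $\kappa\le1/2$. The normal law has decreasing mean residual life, so the expected overshoot of $h$ is at most $E(X\mid X\ge0)\le\mu+1$, where $X\sim N(\mu,1)$. By Wald's identity, the crossing time has conditional mean at most $(h+1)/\mu+1$.

By Markov's inequality, an arm is dropped with probability at most $8\beta/9+o(1)$. Letting $\eta\to0$ after the other limits gives $\Delta^2E_{\bu}N_a\le2L/(1-\kappa)+o(1)$ for $a\in[k]$. Hence
\[
E_{\bu}N\le\{1+o(1)\}\frac{2L}{\Delta^2}\Big(\frac m\kappa+\frac k{1-\kappa}\Big)=\{1+o(1)\}\frac{2L}{\Delta^2}(\sqrt k+\sqrt m)^2 .\qedhere
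\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:cross}}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
i) From one platform observation $Y\sim N(u_a,1)$ and auxiliary independent standard normals $\xi_1,\dots,\xi_4$, form $X_i=Y/2+\xi_i-\bar\xi$. These four variables are independent $N(u_a/2,1)$. Run the program of separate trials on simulated data. When trial $a$ requests an active participant, supply the next unused $X_i$ for arm $a$. When it requests a control, supply the negative of the next unused $X_i$. Enroll a new platform participant on arm $a$ whenever its supply is empty. The simulated data have the stated law. If trial $a$ uses $M_a$ participants, the platform uses $\sum_a\lceil M_a/4\rceil$.

ii) When the platform requests an observation on arm $a\ge1$, enroll two active participants and two controls in trial $a$. The difference of their means is $N(\theta_a,1)$. When it requests a control observation, supply an auxiliary $N(0,1)$ variable.
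\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ni}]
For the lower bound, repeat the proof of Theorem~\ref{thm:lower} with $S=\{a\}$, taking $Z_a$ to be the indicator that noninferiority is declared.

For the upper bound, run the design of Theorem~\ref{thm:upper} with $m=1$ and error rates $(\alpha,\beta/k)$. As in the intersection test of \citet{Huang2023}, declare noninferiority if $D_a=1$ for every $a$. If some comparator has status $0$, this has probability at most $\alpha$. If all have status $1$, it fails with probability at most $\beta$. Replacing $\beta$ by $\beta/k$ multiplies $T_1(\bu)$ by
\[
\frac{\kl(1-\beta/k,\alpha)}{\kl(1-\beta,\alpha)}\le\frac{\log(1/\alpha)}{\kl(1-\beta,\alpha)} .
\]
The right side does not involve $k$ and tends to one as $\max(\alpha,\beta)\to0$.
\end{proof}

\end{document}
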